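\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fG}{\mathfrak G}
\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ind}{\operatorname{ind}}\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ev}{\operatorname{ev}}\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Log}{\operatorname{Log}}\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Real refined invariants of toric surfaces\\ beyond the admissible quadrant condition}
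\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg and Shustin proved that their refined count of real elliptic curves on a toric surface is invariant under an admissibility condition on the quadrant containing the interior constraint. We replace this condition by a necessary and sufficient one, which holds for every non-positive quadrant of every toric del Pezzo surface. By prescribing the logarithmic areas of the ovals, we also obtain invariant signed counts of irreducible real curves of arbitrarily large genus on every projective toric surface.
\end{abstract}

{\bf MSC-2020 classification:} Primary 14N10, Secondary 14P25, 14T90

\section{Introduction}

Counts of real curves refined by the quantum index go back to G.~Mikhalkin \cite{Mi}. He attached this index to a half of a separating real curve in a toric surface. He then showed that a signed count of real rational curves of given index, subject to point constraints on the toric boundary, does not depend on the position of the constraints.

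I.~Itenberg and E.~Shustin \cite{IS1} carried this over to genus one, using an idea from \cite{Sh}. Their curves have even tangencies with the toric divisors at fixed points of the boundary of the positive quadrant, and pass through a point of another quadrant $\fQ$. Their main theorem \cite[Theorem 2.11]{IS1} asserts invariance under the {\it admissible quadrant condition} (AQC): the closure of $\fQ$ has at most one side in common with the positive quadrant. In \cite{IS2} they also treat genus two in the projective plane, and in \cite{IS3} they compare two rules of signs. Condition (AQC) excludes two of the three non-positive quadrants of $\PP^1\times\PP^1$, and all three for the del Pezzo surface of degree six. It is indicated in \cite[Section 4.5]{IS1} that the invariance of the {\it tropical} count extends beyond (AQC).

Our {\bf first main result} (Theorem \ref{t1}) decides, for every even degree and every non-positive quadrant, whether the algebraic count of \cite{IS1} is invariant. In particular, it is invariant in all degrees on a given surface if and only if the sides shared by the two quadrants are parallel. In the remaining cases the failure is a combination of winding numbers of real rational curves. It disappears when the interior point is moved far towards a corner of $\fQ$, which gives an elliptic invariant with no hypothesis on the surface or the quadrant (Theorem \ref{t2}).

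Our {\bf second main result} (Theorem \ref{t3}) concerns arbitrary genus. Point constraints do not give an invariant in genus three (Section \ref{s-ex}), so we prescribe the logarithmic areas of the ovals instead. For Harnack curves these areas are the coordinates of R.~Kenyon and A.~Okounkov \cite{KO}; see also \cite{Ol}. We count only irreducible curves, each with weight $\pm1$, on an arbitrary projective toric surface. We require the ovals to have different {\it colours}, a notion that refines the quadrant. This requirement cannot be omitted. It allows genus up to three in every degree, and any genus in sufficiently divisible degrees.

Section \ref{s-st} contains the statements. In Section \ref{s-wall} we orient the spaces of curves, study their degenerations, and prove Theorem \ref{t3}. In Section \ref{s-ell} we express the elliptic count as a sum over the ends of a one-parameter family and deduce Theorems \ref{t1} and \ref{t2}. Section \ref{s-ex} gives examples.

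\section{Real refined invariants}\label{s-st}

\subsection{Preparation}\label{s-prep}

Fix an {\it even degree} $\Delta=(a_1,\dots,a_n)$, that is, non-zero vectors in $(2\Z)^2$ that span $\R^2$ and sum to zero. Write $a_i=2k_i\nu_i$ with $\nu_i$ primitive and $k_i>0$, and put $a_I=\sum_{i\in I}a_i$. Denote by $\check a$ the counterclockwise rotation of $a$ by $\pi/2$. The vectors $\check a_i$ form a convex polygon $P$, which we place with vertices in $(2\Z)^2$. We write $\cA$ for the Euclidean area of a polygon, or of the polygon of a degree.

A {\it curve of degree $\Delta$} consists of a smooth connected compact curve $\widehat C$, a divisor $D=p_1+\dots+p_n$ of distinct marked points, and a map $\Phi:\widehat C\setminus D\to(\C^\times)^2$ such that
$$\omega=(\omega_1,\omega_2)=d\log\Phi$$
has a simple pole with residue $-a_i$ at $p_i$. It extends to a map to the toric surface $\Tor(P)$; put $w_i=\Phi(p_i)$. We call the curve {\it immersed} if $\omega$ has no zeros.

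Put $u=\Log\Phi=\log|\Phi|$ and $v=\arg\Phi$. Since $\omega_1\wedge\omega_2=0$, we have $du_1\wedge du_2=dv_1\wedge dv_2$, and the form $\beta=u\wedge dv=u_1dv_2-u_2dv_1$ is closed. Its period around $p_i$ is $2\pi\mu_i$, where
$$\mu_i=\lim_{p\to p_i}a_i\wedge u(p)$$
is the {\it moment}. Hence $\sum\mu_i=0$, which is the Menelaus condition. Points $w_i$ on the boundary of the positive quadrant are determined by their moments. We therefore identify boundary constraints with points $\mu$ of the space $\{\sum\mu_i=0\}$, and put $\mu_I=\sum_{i\in I}\mu_i$.

Let $\cM_g$, $g\ge1$, be the space of real curves of degree $\Delta$ and genus $g$ with $g+1$ numbered ovals $S_0,\dots,S_g$ and a chosen closed half $\Sigma$, subject to three conditions: all $p_i$ are real, all $w_i$ lie on the boundary of the positive quadrant, and $S_0\setminus D$ is mapped to the positive quadrant. The surface $\Sigma$ is planar and orients the ovals.

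Each $\Phi(S_j)$ is a loop in one closed quadrant. Identify the open quadrant with $\R^2$ by $\Log$, and let $\ind_j(x)$ be the winding number of this loop around $x\in\R^2$. The {\it areas} and the {\it quantum index} are
$$A_j=\int_{\R^2}\ind_j(x)\,dx,\qquad
\kappa=\frac1{\pi^2}\int_\Sigma du_1\wedge du_2=\frac1{\pi^2}\sum_{j=0}^gA_j .$$
By \cite{Mi}, $\kappa\in\frac12\Z$. For an immersed curve, we define the {\it sign}
$$\sigma=(-1)^d,\qquad d=\text{the number of zeros of }\omega_1+\ii\omega_2\text{ in }\Sigma .$$
It is a version of Mikhalkin's logarithmic rotation sign; see (\ref{e-d}) below.

We use the following facts, valid for degrees of any parity \cite{Mi,MR,KO,Ol}. One has $\kappa\le\cA(\Delta)$, with equality exactly for Harnack curves taken with the half on whose interior $u$ has positive Jacobian. We call these curves {\it positive Harnack}; they are immersed. A real rational curve with real marked points is positive Harnack if and only if the vectors of its degree follow each other counterclockwise along $\partial\Sigma$. The Jacobian of $u$ is negative at a zero of $\omega_1+\ii\omega_2$, so positive Harnack curves have $d=0$.

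The space $\cM_g$ is semialgebraic, and the $A_j$ are differences of volumes of semialgebraic families. By \cite{CLR}, they are definable in the o-minimal structure $\R_{\rm an,exp}$. {\it Generic} means outside a definable set of smaller dimension.

\subsection{Refined elliptic invariants}

Fix $\chi\in(\Z/2)^2\setminus\{0\}$ and let $\fQ=\{(-1)^{\chi_1}z_1>0,\ (-1)^{\chi_2}z_2>0\}$. Let $\cM(\fQ)\subset\cM_1$ consist of the curves with $\Phi(S_1)\subset\overline\fQ$. For generic $\mu$ and $w_0\in\fQ$, finitely many of them have moments $\mu$ and pass through $w_0$. They are immersed, birational onto their images, and smooth along the toric divisors \cite[Lemma 2.4]{IS1}.

The Itenberg--Shustin number $W_1^\kappa(\Delta,\mu,w_0)$ counts those of quantum index $\kappa$ with the signs
$$W=(-1)^{e_++h_\fQ}\prod_{k_i\ \rm even}\eps_i .$$
Here $e_+$ is the number of elliptic nodes in the positive quadrant and $h_\fQ$ is the number of hyperbolic nodes in $\fQ$, after a real nodal equigeneric deformation of the singularities. The factor $\eps_i=\pm1$ compares the orientation of the oval at $w_i$ with that of the boundary of the positive quadrant.

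The next lemma is also a consequence of the formulas for $\kappa$ in \cite[Section 2.2]{IS3}.

\begin{lemma}\label{l-sign}
The ratio $W/\sigma$ depends only on $\Delta$ and $\kappa$.
\end{lemma}

{\bf Proof.} Let $\rot_j$ be the rotation number of $\Phi(S_j)$. Along $\partial\Sigma$, the form $\omega_1+\ii\omega_2$ gives the velocity of $u$. On a small detour around $p_i$ it makes a left U-turn, whereas the loop turns left or right according to $\eps_i$. The argument principle yields
\begin{equation}\label{e-d}
d=g-1+\sum_j\rot_j+\#\{i:\eps_i=-1\}.
\end{equation}
By Whitney's formula, $h_\fQ\equiv\rot_1+1\pmod2$.

Take a small generic $\vartheta\in\R^2$, and let $\delta$ be the degree of $v:\Sigma\to\R^2/2\pi\Z^2$ over $\vartheta$. The chain $v(\Sigma)$ has area $\pi^2\kappa$, and its boundary is a sum of closed geodesics determined by $\Delta$. So $\delta-\kappa/4$ depends only on $\Delta$ and the direction of $\vartheta$.

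Remove from $\Sigma$ a collar of width much smaller than $|\vartheta|$. The degree over $0$ is then congruent to $e_+$. Near $S_0$, the image of the new boundary is close to a small positive multiple of the velocity of $u$. Near $p_i$, it runs $k_i$ times along the closed geodesic of direction $\nu_i$, on its left or right according to $\eps_i$. Counting intersections with the segment $[0,\vartheta]$ gives
$$e_+\equiv\delta+\rot_0+\sum_{\eps_i\,a_i\wedge\vartheta>0}k_i\pmod 2 .$$
Modulo $2$, the last sum differs from $\sum_{\eps_i=-1}k_i$ by a constant. Comparison with (\ref{e-d}) completes the proof.
\proofend

Thus it suffices to study $\fG(\mu,x)=\sum\sigma q^\kappa$, where $x=\Log w_0$ and the sum ranges over the counted curves. Call an index $i$ {\it mobile} if $\nu_i\equiv\chi\pmod2$, that is, if $w_i\in\overline\fQ$. Only in this case can $p_i$ lie on $S_1$.

\begin{definition}\label{d-obs}
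The pair $(\Delta,\fQ)$ is {\rm exceptional} if $n=3$, exactly one index, say $3$, is not mobile, and $|\nu_3\wedge a_1|=2$. The pair is {\rm obstructed} if one of the following holds.
\begin{enumerate}
\item[\rm(O1)] At most one index is not mobile, and the pair is not exceptional.
\item[\rm(O2)] There is a set $I$ of mobile indices with the following properties. The vectors $a_i$, $i\in I$, span $\R^2$, and $a_I\ne0$. The polygon $P_I$ of the collection $\{a_I\}\cup\{a_j\}_{j\notin I}$, placed with even vertices, has two interior lattice points $r$ and $r+\check a_I$ with $\check r\equiv\chi\pmod2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t1}
The numbers $W_1^\kappa(\Delta,\mu,w_0)$ are independent of the generic constraints $\mu$ and $w_0\in\fQ$ for all $\kappa$ if and only if $(\Delta,\fQ)$ is not obstructed.
\end{theorem}

\begin{corollary}\label{c1}
Fix a projective toric surface and a non-positive quadrant $\fQ$. The count is invariant for all even degrees defining this surface if and only if the sides shared by $\overline\fQ$ and the positive quadrant are parallel. This holds for all three quadrants of each of the five smooth toric del Pezzo surfaces.
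\end{corollary}

{\bf Proof.} If the mobile vectors lie on one line, (O2) fails. So does (O1), because at least two vectors of $\Delta$ lie off that line. Otherwise, take $P$ large, all $k_i=1$, and $I$ formed by two non-parallel mobile vectors; then (O2) holds. For the del Pezzo surfaces, all $\nu_i$ can be taken among $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$.
\proofend

\begin{theorem}\label{t2}
For every pair $(\Delta,\fQ)$ there is a Laurent polynomial $\fG_\infty(\Delta,\fQ)$ in $q^{1/2}$ such that, for generic $\mu$ and $x$,
$$\fG(\mu,x)=\fG_\infty(\Delta,\fQ)+\sum_RJ_R(q)\ind_R(x).$$
Here $R$ ranges over finitely many oriented real rational curves with real branch in $\overline\fQ$, and $\ind_R$ is the winding number of this branch. The curves $R$ and the Laurent polynomials $J_R$ do not depend on $x$. For $\mu$ in a bounded set, the sum over $R$ vanishes if $x$ is far enough from all lines $\R a_I$.
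\end{theorem}

Both theorems are proved in Section \ref{s-ell}.

\subsection{Refined invariants of arbitrary genus}

Let $\langle\Delta\rangle\subset(2\Z)^2$ be the lattice generated by $\Delta$. The {\it colour} of $S_j$ is
$$\theta_j=\frac1\pi\int dv\ \in\ \Z^2/\langle\Delta\rangle,$$
where the integral is taken along any path in $\Sigma\setminus D$ from $S_0$ to $S_j$. It is well defined because $\Sigma$ is planar and $v$ jumps by $\pi a_i$ at $p_i$. The reduction of $\theta_j$ modulo $2$ is the quadrant of $S_j$.

\begin{theorem}\label{t3}
Let $\Delta$ be any even degree, let $g\ge1$, and fix $\kappa$ and pairwise distinct colours $\theta_0=0,\theta_1,\dots,\theta_g$. For generic $(\mu,A_0,\dots,A_g)$ with $\sum A_j=\pi^2\kappa$, finitely many curves in $\cM_g$ have these colours, moments and areas, and they are immersed. The sum of their signs $\sigma$ depends only on $\Delta$, $\kappa$, the colours, and the signs of $A_0,\dots,A_g$.
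\end{theorem}

The proof is given in Section \ref{s-pf3}.

\section{Degenerations and wall-crossing}\label{s-wall}

Put $N=n-1+g$ and $\ev=(\mu,A_1,\dots,A_g)\in\R^N$. We write $K$ and $T$ for the canonical and tangent bundles of $\widehat C$, and we always take the real parts of cohomology groups.

\subsection{Orientation}\label{s-or}

Let $\cD_n$ be the moduli space of the marked surfaces $(\Sigma,p_1,\dots,p_n)$ with numbered ovals. It is a manifold with tangent space $H^1(T(-D))$.

Given a curve in $\cM_g$, choose $g$ arcs cutting $\Sigma$ into a disc. Each nearby marked surface carries a unique real form $\omega$ with the same residues and the same periods over the doubles of these arcs. This form comes from a real map $\Phi$ if and only if
$$\Pi=\Big({\rm p.v.}\oint_{S_j}\omega\Big)_{j=1}^g\in(\R^2)^g$$
vanishes. Thus, locally, $\cM_g=\Pi^{-1}(0)\times\R^2$, the second factor being the translations of $u$.

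Let $Z$ be the zero divisor of $\omega$. The differential of $\Pi$ is the map $H^1(T(-D))\to H^1(\cO)^2$ induced by $\omega$, and its cokernel is $H^1(K(D-Z))$. The cokernel vanishes if $\deg Z\le1$. It also vanishes if $g=1$, since $K(D-Z)$ has two independent sections.

A first order deformation defines a form $\eta=\delta\log\Phi\wedge\omega\in H^0(K(D-Z))$, and
\begin{equation}\label{e-eta}
\delta\mu_i=\Res_{p_i}\eta,\qquad\delta A_j={\rm p.v.}\oint_{S_j}\eta .
\end{equation}
The right-hand sides with $i<n$ and $j\ge1$ are coordinates on $H^0(K(D))$, and we use them to orient this space. If $\eta=0$ along a family, the image of the curve does not move.

Now let $\omega$ be any pair of real sections of $K(D)$ without common zeros. The Koszul complex $T(-D)\to\cO^2\to K(D)$ gives an exact sequence
\begin{equation}\label{e-K}
0\to\R^2\to H^0(K(D))\to H^1(T(-D))\to H^1(\cO)^2\to0 .
\end{equation}
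The last term is canonically oriented, so (\ref{e-K}) defines an orientation $o(\omega)$ of the tangent space to $\cD_n$. This construction and the sign $\sigma(\omega)$ make sense for all $n\ge2$.

\begin{lemma}\label{l-or}
The orientation $\sigma(\omega)o(\omega)$ of $\cD_n$ does not depend on $\omega$. Up to a sign depending only on $g,n,i$, it is the product of the corresponding orientation of $\cD_{n-1}$ and the boundary orientation of the fibres of the map forgetting $p_i$.
\end{lemma}

{\bf Proof.} Fix $\omega_1$ with simple zeros $z_s\notin D$. The Koszul complex is the cone of the multiplication by $\omega_2$ between the complexes $T(-D)\to\cO$ and $\cO\to K(D)$ defined by $\omega_1$. These resolve skyscraper sheaves at the $z_s$. Hence the determinant of (\ref{e-K}) depends on $\omega_2$ only through a factor $\prod\omega_2(z_s)^{\pm1}$ (see \cite{KM}).

Along a generic path of forms $\omega_2$, this factor changes sign exactly when $\omega_2$ vanishes at a real $z_s$. These are exactly the moments when a simple zero of $\omega_1+\ii\omega_2$ crosses $\partial\Sigma$. The same holds with the two forms exchanged, which proves the first claim.

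For the second, take a pair $\omega'$ for $D-p_i$ with $\omega_1'>0$ at $p_i$. Put $\omega^\epsilon=\omega'+(0,\epsilon\psi)$, where $\psi\in H^0(K(D))$ has residue $1$ at $p_i$. For small $\epsilon>0$, the new zero of $\omega_1^\epsilon+\ii\omega_2^\epsilon$ lies outside $\Sigma$, so $\sigma(\omega^\epsilon)=\sigma(\omega')$.

The spaces $H_\epsilon=\mathbb H^1(T(-D)\xrightarrow{\omega^\epsilon}\cO^2)$ form a vector bundle for small $\epsilon\ge0$, with maps $\eta_\epsilon:H_\epsilon\to H^0(K(D))$. We have $\Res_{p_i}\eta_\epsilon=\epsilon f_\epsilon$, where $f_\epsilon$ is the value at $p_i$ of the first $\cO$-component. The map $\eta_0$ kills the motion of $p_i$ and induces the isomorphism associated with $\omega'$, while $f_0$ equals $\omega'_1>0$ on this motion. So, for small $\epsilon>0$, the map $\eta_\epsilon$ induces the same orientation as $(\eta_0,f_0)$, up to a universal sign.
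\proofend

The lemma orients $\cM_g$ wherever $\Pi$ is a submersion. By (\ref{e-eta}) and (\ref{e-K}), the map $\ev$ is a local diffeomorphism at an immersed curve. After a global choice of sign, {\it its local degree is $\sigma$}.

\subsection{Limits}\label{s-lim}

Consider a sequence in $\cM_g$ whose moments converge to $\mu$; we freely pass to subsequences. We recall the usual description of its limit ({\it cf.} \cite{Ty}). The pointed curves converge to a stable curve with dual graph $\Gamma$. On each component $V$, the forms $\omega$ converge to the logarithmic differential $\omega_V$ of a map to the torus, with residues $-a_e$ at the special points $e$.

We call $V$ {\it essential}, {\it flat} or {\it constant} according as these $a_e$ span the plane, a line or zero. Let $x_V$ be the value of $u$ at a base point converging to $V$. Let $2\pi\mu_e$ be the period of $\beta$ around $e$. Along the sequence,
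\begin{equation}\label{e-lim}
\mu_e=a_e\wedge x_V+O(1),\qquad x_{V'}-x_V=\ell_ea_e+O(1),\quad\ell_e\to+\infty .
\end{equation}
The second relation refers to a node joining $V$ to $V'$. The error in the first tends to zero if $V$ is not essential or $a_e=0$. If $e$ is a marked point or a separating node, and $I$ is the set of marked points behind it, then $a_e=a_I$ and $\mu_e=\mu_I$. We call $V$ {\it finite} if $x_V$ is bounded.

Let $F$ be the equation of $\Phi_*\widehat C$, normalized at a vertex of $P$. Its coefficients on $\partial P$ are determined by the moments. Call the sequence {\it bounded} if all coefficients are bounded.

In that case, outside a fixed disc, the amoebas lie in exponentially thin neighbourhoods of their $n$ asymptotic rays, uniformly along the sequence. Hence essential components are finite. An infinite component escapes in some direction $a_i$, is constant or flat parallel to $a_i$, and is contracted to $w_i$ by the limit stable map.

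The functions $\ind_j$ are uniformly bounded and vanish outside the disc and the thin neighbourhoods. So the $A_j$ converge to the areas of the limit loops. Let $\overline\cM_g$ be the space of limits of bounded sequences, regarded as stable maps with a half and numbered loops. We have shown that $\ev$ extends continuously to $\overline\cM_g$.

\begin{lemma}\label{l-prop}
A sequence with bounded moments and areas is bounded. Thus $\ev$ is proper on $\overline\cM_g$.
\end{lemma}

{\bf Proof.} Let $\varphi_i$ be a conjugation-invariant harmonic function on $\widehat C$ with singularities $\log|t|$ at $p_i$ and $-\log|t|$ at $p_n$. Put
$$\gamma=u\wedge du-\sum_{i<n}\mu_i\,d\varphi_i .$$
This form is $O(\log|t|)$ at the marked points. We have $d\gamma=2\,du_1\wedge du_2$ and $\oint_{S_j}\gamma=2A_j$. The form $*\gamma=\beta-\sum\mu_i*d\varphi_i$ is closed and vanishes along $\partial\Sigma$. Since $\Sigma$ is planar, $*\gamma=df$, where $f$ is continuous and constant on each oval. Stokes' formula on $\{f>c\}$ gives, for almost all $c$,
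\begin{equation}\label{e-flux}
\int_{f=c}|\nabla f|\le2\sum|A_j|+2\int_\Sigma|dv_1\wedge dv_2|\le{\rm const}.
\end{equation}
The last integral is bounded because the regular fibres of $v$ have bounded cardinality.

Suppose that $F=\sum c_mz^m$ is unbounded. Then the corner locus of $\max(\log|c_m|+\langle m,\cdot\rangle)$ has a vertex $y\to\infty$, and we may assume $y/|y|\to y_0$. After translation by $-y$ and rescaling, $F$ converges to a polynomial with a two-dimensional Newton polygon. One of its components has an amoeba not contained in a line parallel to $y_0$. Near a general point of this component we find discs $U\subset\Sigma$ on which $\omega$ converges and $y_0\wedge dv$ has a non-zero limit.

The flux of $\varphi_i$ through each level is $2\pi$, so Bloch's theorem bounds $d\varphi_i$ on a smaller disc. There $df/|y|$ has a non-zero limit. Hence the Dirichlet integral of $f$ on that disc has order $|y|^2$, and its oscillation has order $|y|$. By the coarea formula, this contradicts (\ref{e-flux}).
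\proofend

\subsection{Degenerations of codimension one}

A {\it wall} is a hyperplane in the space of moments whose equation has integer coefficients bounded by a sufficiently large constant depending on $\Delta$. For an element of $\overline\cM_g$, let $c$ be the codimension of the intersection of the walls containing $\mu$. Put $b=g-\sum g_V$, where the sum of geometric genera ranges over the essential components.

\begin{lemma}\label{l-class}
Suppose that the colours are distinct. An element of $\overline\cM_g\setminus\cM_g$ with $b+c\le1$ is of one of the following types.
\begin{enumerate}
\item[\rm(F)] The stable pointed curve has a flat rational component with three special points, all real and at least one marked. This component contains all nodes, and it is infinite if there are two of them. The other components are essential.
\item[\rm(X)] There are two components, both essential, and one node, which is real and has $a_e=0$.
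\item[\rm(C)] One has $b=1$, exactly one component is not contracted, and one oval is contracted to a point.
\end{enumerate}
\end{lemma}

{\bf Proof.} {\bf(1)} Let $b=1$ and $c=0$, so that the $w_i$ are distinct. An irreducible component of the image meets the boundary at $w_i$ with some multiplicity $2k_ic_i$, and $\sum c_i\mu_i=0$. Since $\mu$ lies on no wall, all $c_i$ are equal. So every non-contracted component passes through all $w_i$.

Each connected component of the preimage of $w_i$ contains $p_i$, by positivity of intersections. Two non-contracted components would therefore give $b\ge n-1\ge2$. Hence there is only one, say $V$.

A connected contracted piece contains at most one marked point. If it has arithmetic genus $g'$ and meets $V$ at $m$ points, it contributes $g'+m-1$ to $b$, and this is positive by stability. Three possibilities remain.
\begin{itemize}
\item The curve $V$ has one node, lying in the torus. If its branches are conjugate, the vanishing cycle is an oval, and we get (C). If they are real, the vanishing arc does not separate the planar surface $\Sigma$, so it joins two different ovals. The integral of $dv$ along it tends to zero, so these ovals have the same colour. This is excluded.
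\item A rational component with one marked point meets $V$ twice. We get (F) if the nodes are real and (C) if they are conjugate.
\item A piece of genus one meets $V$ at one real point. It contains the limit of a whole oval, and we get (C).
\end{itemize}

{\bf(2)} Let $b=0$. Then $\Gamma$ is a tree, the non-essential components are rational, and there is an essential component. By stability, there are marked points on both sides of each node. So all components and nodes are real.

Consider a non-essential component with $m\ge3$ special points, and let $I_1,\dots,I_m$ be the sets of marked points behind them. By (\ref{e-lim}), $\mu_{I_s}=\lim a_{I_s}\wedge x_V$. This imposes $m-1$ conditions on $\mu$ if the component is constant, and $m-2$ if it is flat. So it is flat and $m=3$.

If its three vectors are non-zero, the equation of the wall has three different coefficients on $I_1,I_2,I_3$. The wall then determines the component. An edge with $a_e=0$ gives the wall $\mu_I=0$, which has only two different coefficients and determines the edge. Since $c\le1$, at most one of these features occurs. At least one occurs, because an edge with $a_e\ne0$ cannot join two finite components.

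In the first case, all edges are adjacent to the flat component, which is infinite. A special point directed away from the origin cannot lead to a finite component, so it is marked. This is (F).

In the second case, only the endpoints of the zero edge can be flat, and they are both finite or both infinite. If both were infinite, each would carry a marked point directed away from the origin. This gives $w_i=w_j$, a wall with three different coefficients, which is impossible. So both are finite and there is no other edge. We get (X) or (F).
\proofend

\begin{lemma}\label{l-dim}
The elements of $\overline\cM_g$ with given $b$ and $c$ have $\ev$-image of dimension at most $N-b-c$. The non-immersed curves in $\cM_g$ have $\ev$-image of dimension at most $N-1$. The bound is $N-2$ for curves with $\deg Z\ge2$, and for elements of type {\rm(F)} or {\rm(X)} with a non-immersed essential component.
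\end{lemma}

{\bf Proof.} The image of a stable map determines the functions $\ind_j$ up to finitely many choices. It therefore suffices to bound the dimension of the set of images. Flat components of an image are determined by $\mu$ up to finitely many choices. The motion of an essential component is given by its form $\eta_V$, whose residues are determined by $\delta\mu$. The total dimension is thus at most $n-1-c+\sum g_V=N-b-c$.

The forms $\eta_V$ vanish on the zero divisor of $\omega_V$. For smooth curves, the remaining claims follow because $K(D)$ is very ample. For types (F) and (X), an essential component $V$ carries a divisor $D_V$ of at least two marked points. The linear conditions used above allow every $\eta_V\in H^0(K_V(D_V))$. This system has no base points, so a zero of $\omega_V$ imposes one more condition.
\proofend

For $g\le1$, walls of type (F) are treated in \cite{IS1} by patchworking; we use Lemma \ref{l-or} instead. For type (X) we follow Mikhalkin's argument \cite{Mi}.

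\begin{lemma}\label{l-loc}
Near an element of type {\rm(F)} or {\rm(X)} with immersed essential components, $\overline\cM_g$ is a manifold with boundary, and the boundary consists of elements of the same type.

{\rm(1)} For type {\rm(F)}, reversing the cyclic order of the special points of the flat component gives another element of $\overline\cM_g$, with the same colours, moments and functions $\ind_j$. This flip reverses the boundary orientation.

{\rm(2)} For type {\rm(X)}, let the node join the loops $S_j'$ and $S_j''$, and let $I$ be the set of marked points of the first component. Suppose that these loops meet transversally, and only in the torus. Then each intersection point can serve as the node. The nearby smooth curves have sign $-\sigma'\sigma''$, where $\sigma',\sigma''$ are the signs of the components. The sign of $\mu_I$ on these curves is, up to a universal sign, the local intersection number.
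\end{lemma}

{\bf Proof.} Choose the arcs of Section \ref{s-or} away from the degenerating region, except that a non-separating vanishing arc is taken as one of them. Then $\omega$, as a section of the logarithmic dualizing sheaf, depends analytically on the plumbing parameters \cite[Chapter III]{Fay}.

{\bf(1)} If the flat component carries two marked points $p_i,p_j$, let $\alpha=\pm s$, $s\ge0$, be the difference of their local coordinates. The map $\Pi$ is analytic in $\alpha$.

If it carries only $p_i$, forget this point and write the neck as $tt'=\tau<0$, with $\Sigma=\{{\rm Im}\,t\ge0\}$. Let $p_i$ have coordinates $(\alpha,\alpha')$. Let $l,l'>0$ be the orders of contact at $w_i$ of the two essential branches, so that $l+l'=2k_i$. In the neck,
$$\omega=-\nu_i\,d\log\big(t^{-l'}(t-\alpha)^{2k_i}\big)+dG,$$
where $G$ is holomorphic in $t,t'$ and analytic in the parameters.

The increment of $u$ across the neck is $\pm\rho\nu_i$ plus an analytic term, where $\rho=l\log|\alpha|-l'\log|\alpha'|$. Both essential branches are finite, so $\rho$ has a finite limit. Put
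$$\alpha=\pm e^{\rho/l}s^{l'},\qquad\alpha'=\mp s^{l},\qquad s\ge0 .$$
Then $\Pi$ is analytic in $s$, $\rho$ and the remaining moduli, and its restriction to $s=0$ does not depend on the sign. Since $2k_i$ is even, both signs give real curves with the same colours.

We claim that $\Pi|_{s=0}$ is a submersion. If the nodes are separating, it consists of the maps $\Pi$ of the essential components, which are immersed. Otherwise there are two more equations. One determines $\rho$. The other says that $\nu_i\wedge u$ has the same value at the two nodes, and it is independent of the rest by (\ref{e-eta}).

Hence the two signs give two manifolds with the same boundary $s=0$. The map $\alpha\mapsto-\alpha$ commutes with forgetting $p_i$ and reverses the orientation of the fibres. By Lemma \ref{l-or}, it reverses the orientation of $\cD_n$. So the two boundary orientations are opposite.

{\bf(2)} Here $\Pi$ is analytic in $\tau\le0$ and is a submersion at $\tau=0$. In the neck,
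$$\log\Phi={\rm const}+\omega't+\omega''t'+\dots,$$
where $\omega',\omega''\in\R^2$ are the velocities of the two loops. Integrating $\beta$ across the neck gives $\mu_I=\pm\tau\,\omega'\wedge\omega''+O(\tau^2)$, with a universal sign.

Regard $\omega',\omega''$ as complex numbers. The form $\omega_1+\ii\omega_2$ has two zeros in the neck, asymptotic to $t=\pm\sqrt{\tau\omega''/\omega'}$. Since $\omega''/\omega'\notin\R$, exactly one of them lies in $\Sigma$.
\proofend

\subsection{Proof of Theorem \ref{t3}}\label{s-pf3}

Fix the colours and $\kappa$. The signs of $A_0,\dots,A_g$ define an open convex set $B\subset\R^N$, over which type (C) does not occur. Lemmas \ref{l-prop} and \ref{l-dim} give the first assertion.

Remove from $B$ the closures of the sets of dimension at most $N-2$ in Lemma \ref{l-dim}. Remove also the closure of the image of the elements of type (X) violating the hypothesis of Lemma \ref{l-loc}(2). It has dimension at most $N-2$, since one component can be translated. The remaining set is connected.

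Over this set, glue the boundary faces of type (F) in pairs by the flip. By Lemmas \ref{l-class} and \ref{l-loc}, we obtain an oriented topological manifold whose boundary consists of elements of type (X), and $\ev$ is proper on it. The signed count is the degree of $\ev$, which can change only across the image of the boundary.

Fix the two components of an element of type (X). Their moments and the areas $A_s$, $s\ne j$, are local coordinates on the space of such pairs. So, for each intersection point of $S_j'$ and $S''_j$, the corresponding face is mapped homeomorphically onto an open piece of the wall $\mu_I=0$. By Lemma \ref{l-loc}(2), it contributes one curve of sign $-\sigma'\sigma''$ on one side of the wall, and the side is given by the local intersection number. Two loops in a disc have intersection number zero, so the two sides receive equal contributions.
\proofend

\section{Families of real elliptic curves and their tropical limits}\label{s-ell}

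\subsection{The ends}

The space $\cM(\fQ)$ is an oriented manifold. Consider in it a semialgebraic arc with parameter $e^{-L}\to0$ and convergent moments. Putting $h(V)=\lim x_V/L$, we obtain a parameterized tropical curve $h:\Gamma\to\R^2$ with directing vectors $a_e$. Its image is the corner locus of the tropicalization of $F$.

\begin{lemma}\label{l-unb}
Suppose that the arc is unbounded.

{\rm(1)} The graph $\Gamma$ has a cycle, whose image avoids the origin and turns monotonically around it. All components are real and rational, with real special points. One has $a_e\equiv\chi\pmod2$ on the cycle, and the other edges are even and lie on lines through the origin.

{\rm(2)} If the limit moments lie on no wall, all components are essential. Each vertex $R$ off the cycle is finite, carries a set $I$ of marked points, and is joined by one edge to a vertex of the cycle lying on $\R_{<0}a_I$.
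\end{lemma}

{\bf Proof.} By (\ref{e-lim}), $a_e\wedge h(V)=0$ for the ends and the separating edges. By balancing, $a_e\wedge h(V)$ is constant along the oriented cycle, if there is one. If there is no cycle, or this constant is zero, all edges lie on lines through the origin. The corner locus then has no other vertex, and $F$ is bounded.

So there is a cycle with a non-zero constant. It has at least three vertices, and all components are rational. By stability, marked points are attached to each vertex of the cycle, directly or through trees, so conjugation acts trivially on $\Gamma$. The vanishing arcs of the cycle join $S_0$ to $S_1$, which gives the parities.

For (2), part (2) of the proof of Lemma \ref{l-class} shows that a zero edge or a non-essential vertex off the cycle would put $\mu$ on a wall. Vertices off the cycle are therefore essential. They are finite by (\ref{e-lim}), so no two of them are adjacent. A vertex of the cycle has both radial and non-radial edges, so it is essential too.
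\proofend

The first paragraph of this proof also shows that rational curves of a given degree with bounded moments have bounded equations.

For generic $\mu$, the curves in $\cM(\fQ)$ with moments $\mu$ form a semialgebraic one-dimensional manifold $\cM_\mu$, oriented at immersed curves by $\sigma\,dA_1$. Along $\cM_\mu$ the form $\eta$ is holomorphic, so it has on all of $S_1$ the sign of $\delta A_1$. On the other hand, $\eta=\delta u\wedge du$ is the Jacobian of the map that sends a curve and a point of $S_1$ to the value of $u$. Hence this map has local degree $\sigma$. Its degree over $x$ is the total change of $\ind_1(x)$, that is,
\begin{equation}\label{e-ends}
\fG(\mu,x)=\sum_E{\rm sgn}(E)\,q^{\kappa(E)}\ind_E(x).
\end{equation}
Here $E$ ranges over the ends of $\cM_\mu$, the function $\ind_E$ is the limit of $\ind_1$, and ${\rm sgn}(E)=1$ exactly when the orientation points towards $E$.

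By Lemma \ref{l-class}, a bounded end is of type (F) or (C). Ends of type (F) cancel in pairs, by Lemmas \ref{l-dim} and \ref{l-loc}(1). The other ends contribute as follows.
\begin{itemize}
\item If $S_1$ is contracted, then $\ind_E=0$.
\item If $S_0$ is contracted, then $\ind_E=\ind_R$, where $R$ is the essential component, which is rational.
\item If $E$ is unbounded, then $\ind_E={\rm const}+\sum\ind_R$, where $R$ ranges over the finite components attached along $S_1$. Indeed, by Lemma \ref{l-unb}, the limit of $u(S_1)$ in $\R^2$ consists of their loops and of straight lines traversed once in each direction.
\end{itemize}

\subsection{Proof of Theorem \ref{t2}}

We have obtained the required formula, with a constant term $\fG_\infty(\mu)$. For bounded $\mu$, the curves $R$ have bounded equations. So $\ind_R$ vanishes outside a bounded neighbourhood of the lines $\R a_I$. It remains to prove that $\fG_\infty(\mu)$ is constant.

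Let $\mu^*$ either lie on no wall or be a generic point of one wall. Choose a generic $x$ far from the lines $\R a_I$. It suffices to show that the generic value of $\fG$ is constant near $(\mu^*,x)$.

Consider limits of curves whose constraints tend to $(\mu^*,x)$. Rational curves of bounded degree with fixed boundary points have finitely many images, because $\eta=0$ in their families. The same holds for non-immersed elliptic curves. So $w_0$ lies on no such curve whose boundary points are real and have moments among the $\mu^*_I$, nor on any such curve meeting the boundary only at the $w_i$.

By curve selection and Lemma \ref{l-unb}(1), this excludes unbounded sequences. It also shows that in a bounded limit $w_0$ lies on an immersed elliptic component, and on no other component. Hence $b=0$, and the limit is smooth or of type (F) or (X).

The moments of an essential rational component vary freely along the wall, so this component is immersed for generic $\mu^*$. For generic $(\mu^*,x)$, the hypothesis of Lemma \ref{l-loc}(2) holds as well. We can now repeat Section \ref{s-pf3} for curves with an extra point $p\in S_1$ and the map $(\mu,u(p))$. This map is proper over a neighbourhood of $(\mu^*,x)$ and has local degree $\sigma$. On the faces of type (X) it is a local homeomorphism onto the wall, since the components are immersed. So its degree is constant near $(\mu^*,x)$.
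\proofend

\subsection{Proof of Theorem \ref{t1}: invariance}

For a set $I$ as in (O2), put $H(r)=\max_{P_I}\langle a_I,\cdot\rangle-\langle a_I,r\rangle$. Let $H_I$ be the minimum of $H(r)$ over the points $r$ allowed in (O2).

\begin{lemma}\label{l-area}
Suppose that an unbounded end has a finite component $R$ attached along $S_1$, with the set of marked points $I$. Then $I$ satisfies {\rm(O2)}, and
\begin{equation}\label{e-area}
\sum_{V\ne R}\cA(V)\le\cA(P_I)-H_I ,
\end{equation}
where $\cA(V)$ is the area of the polygon of $V$.
\end{lemma}

{\bf Proof.} The indices in $I$ are mobile, their vectors span $\R^2$, and $a_I\ne0$. Delete $R$ with its ends, and prolong the edge leading to $R$ to a ray of direction $a_I$. We get a plane tropical curve with Newton polygon $P_I$. The cell $Z_y$ of the dual subdivision at a point $y$ is the Minkowski sum of the polygons and segments dual to the vertices and edges through $y$. Call {\it bottom} the face of a polygon where $\langle a_I,\cdot\rangle$ is maximal.

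Let $y$ be the farthest point of the cycle on $\R_{>0}a_I$. Then
$$Z_y=[0,\check a_I]+Z'+Z'',$$
where $Z'$ comes from one passage of the cycle. The sides of $Z'$ not parallel to $\check a_I$ are dual to edges of the cycle.

Beyond $y$, the ray meets only even edges, so the bottom vertices of $Z_y$ are even. Start at the bottom vertex that comes first in the direction $\check a_I$, and move along the adjacent lateral side of $Z'$. We reach a point $r$ with
$$[r,r+\check a_I]\subset Z_y,\qquad\check r\equiv\chi,\qquad H(r)>0 .$$
A point of $Z_y\cap\partial P_I$ either is a vertex of the subdivision, and then is even, or lies on a side dual to an unbounded edge issuing from $y$. Such an edge has direction $a_I$, so $H=0$ on that side. Hence $r$ and $r+\check a_I$ are interior points, and (O2) holds.

Adding $[0,\check a_I]$ to a polygon increases its area by the oscillation of $\langle a_I,\cdot\rangle$ on it. The cells along the ray from $y$ onwards form a stack standing on the bottom of $P_I$, so their oscillations add up to at least $H(r)\ge H_I$. Area is superadditive under Minkowski sums, and (\ref{e-area}) follows.
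\proofend

Suppose that $(\Delta,\fQ)$ is not obstructed. By Lemma \ref{l-area}, unbounded ends contribute constants to (\ref{e-ends}). The oval $S_0$ contains all non-mobile marked points, and the $w_i$ are distinct. So $S_0$ can be contracted only if the pair is exceptional, and then it is contracted to $w_3\notin\overline\fQ$.

In that case the essential component has no real branch at $w_3$. By part (1) of the proof of Lemma \ref{l-class}, it has two conjugate branches there. Choose coordinates with $\nu_3=(0,-1)$, $p_1=0$ and $p_2=\infty$. The component is then given by
$$z_1=c_1t^{\pm2},\qquad z_2=c_2t^{2m}(t^2-t_0^2)^{k_3}.$$
Its real loop runs back and forth along an arc, so $\ind_E=0$.

Thus $\fG(\mu,x)$ does not depend on $x$, and by Theorem \ref{t2} it equals $\fG_\infty(\Delta,\fQ)$.
\proofend

\subsection{Proof of Theorem \ref{t1}: non-invariance}

For an obstructed pair, we find a generic $\mu$ and a curve $R$ across which (\ref{e-ends}) jumps.

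\smallskip
{\bf Case (O2).} Choose $I$, and $r$ with $H(r)=H_I$. Consider the corner locus of
$$\max\Big\{\max_{m\in P_I}\langle m,y\rangle,\ 1+\langle r,y\rangle,\ 1+\langle r+\check a_I,y\rangle\Big\}.$$
It consists of a star-shaped cycle with edges of parity $\chi$, of radial rays going outwards, and of a chord along $\R a_I$.

Split the rays into ends according to the collection $\{a_I\}\cup\{a_j\}_{j\notin I}$. Regard the chord and the end $a_I$ as one ray crossing the cycle. Finally, replace the part of this ray beyond the origin by ends $a_i$, $i\in I$, issuing from a vertex $R$ at the origin. We get a tropical curve $(\Gamma,h)$ as in Lemma \ref{l-unb}, with equality in (\ref{e-area}).

{\it Step 1: this tropical curve comes from an end.} Choose a positive Harnack disc for each vertex. Translate the discs so that the two moments at each node are opposite. This is possible because the two cycle edges are non-parallel at all vertices of the cycle except, perhaps, the one adjacent to $R$.

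Plumb the discs with parameters $\tau_e=-\exp(-\ell_e)$. By the counterclockwise order, we get an annulus with the points of $I$ on one boundary circle, $S_1$, and the remaining points on the other, $S_0$. Normalize $\omega$ by its residues and its period over the vanishing cycle. Let $\mathbf t$ denote the moduli of the discs. The conditions for a curve with moments $\mu$ are
$$x_{V'}-x_V=\ell_ea_e+G_e(\mathbf t,\tau),\qquad
\mu_i=a_i\wedge x_V+G_i(\mathbf t,\tau)\quad(i<n),$$
with $G_e,G_i$ analytic.

Substitute $x_V=Lh(V)+x_V'$ and $\ell_e=L|e|+\ell'_e$, where $|e|$ is the length of $e$ in $\Gamma$. The equations keep their form in $x',\ell'$, while $\tau\to0$ together with its derivatives as $L\to\infty$. At $\tau=0$ the first equations say that the moments at each node are opposite, and they determine $\ell'_e$. Add one equation, fixing at $\tau=0$ the moment of an edge of the cycle.

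The limit system now prescribes all moments of every disc. It is non-degenerate, since the discs are immersed. The implicit function theorem gives solutions for all large $L$ and all $\mu$ in an open set. The cycle has parity $\chi$, so these curves lie in $\cM(\fQ)$. For a generic $\mu$ we obtain an end whose components are all positive Harnack. We denote its finite component again by $R$.

{\it Step 2: there is no cancellation.} The curve $R$ meets the boundary at $|I|+1<n$ distinct points. It is birational onto its image by the Riemann--Hurwitz formula, and it is not the limit of a bounded end. So the jump of (\ref{e-ends}) at a general point of its real branch comes only from unbounded ends having $R$, with either half, attached along $S_1$.

The quantum index is additive over components. By Lemma \ref{l-area}, each such end satisfies
$$\kappa(E)\le\kappa_0:=\cA(R)+\cA(P_I)-H_I .$$
Equality forces all components to be positive Harnack, and it is attained by Step 1. We show that all ends with equality have the same sign.

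The form $\omega_1+\ii\omega_2$ has no zeros on their components and has non-zero residues at the nodes. So $\sigma=1$ near such an end. Let $V$ be the vertex adjacent to $R$, and let $e$ be the edge of the cycle along which $S_1$ leaves $V$. The counterclockwise order gives $a_I\wedge a_e>0$, hence $h(V)\wedge a_e<0$. On $V$, the form $\eta$ associated with $\partial/\partial L$ tends to $h(V)\wedge\omega_V$. It is therefore negative on $S_1$, and ${\rm sgn}(E)=-1$.

So the coefficient of $q^{\kappa_0}$ jumps across $R$.

\smallskip
{\bf Case (O1).} Number the indices so that $1,\dots,n-1$ are mobile, and consider the curves with only $p_n$ on $S_0$. Write $\Sigma=\{\tau\le|t|\le1\}$, with $p_i=\exp(2\pi\ii t_i)$ for $i<n$ and $p_n=\tau\exp(2\pi\ii t_n)$. Put
$$\Theta(t)=\prod_{s\ge0}(1-\tau^{2s}t)\prod_{s\ge1}(1-\tau^{2s}/t),\qquad
\Phi=C\,t^{-a_n/2}\,\Theta(p_n/t)^{-a_n}\prod_{i<n}\Theta(t/p_i)^{-a_i},$$
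where $C\in(\C^\times)^2$. The argument of $\Phi$ is constant on each boundary circle, and the two values differ by $\pi\sum a_it_i$ modulo $2\pi\Z^2$. So the curves in question are exactly these maps, with $\arg C$ normalized and
\begin{equation}\label{e-abel}
\sum_{i=1}^na_it_i\equiv\chi\pmod{2\Z^2}.
\end{equation}
As $\tau\to0$, the oval $S_0$ is contracted to $w_n$. The limit $R$ is given by $Ct^{-a_n/2}\prod_{i<n}(1-t/p_i)^{-a_i}$, and the moments are analytic at $\tau=0$.

Equation (\ref{e-abel}) is solvable for $t_n$ if and only if
$$\lambda:=\tfrac12\sum_{i<n}(\nu_n\wedge a_i)\,t_i\ \in\ \tfrac12\nu_n\wedge\chi+\Z .$$
It then has $k_n$ solutions, related by $t_n\mapsto t_n+1/k_n$. This shift preserves the orientation of $\cD_n$ by Lemma \ref{l-or}. It also preserves $\Pi$, which is proportional to the error in (\ref{e-abel}) divided by $\log\tau$. So, for generic $\mu$, the $k_n$ corresponding ends have the same sign.

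Changing the half replaces $\kappa$ by $-\kappa$ and $d$ by $n-d$. If $R$ is birational onto its image, no other end has the same image as a component, because $R$ has two conjugate branches at $w_n$. The jump across $R$ is therefore
$$\pm k_n\big(q^\kappa+(-1)^nq^{-\kappa}\big).$$
It remains to find, for an open set of $\mu$, a birational $R$ such that $\kappa\ne0$ or $n$ is even.

Order the indices $i<n$ by increasing $\nu_n\wedge a_i$, and let $0<t_1<\dots<t_{n-1}<1$. Then $\lambda$ fills the interval $(0,M)$, where $M=\frac14\sum|\nu_n\wedge a_i|$. Keep $v$ fixed on the unit circle. The boundary of the chain $v(\{0<|t|\le1\})$ then varies only by a translation of the closed geodesic at $t=0$. Hence $\kappa$ is an affine function of $\lambda$ with slope $\pm4k_n$. Whenever two values of $\lambda$ are allowed, we can thus achieve $\kappa\ne0$.

If the index $n$ is not mobile, there are $M$ allowed values, and $M=1$ is exactly the exceptional case. If all indices are mobile, $M$ is even and there are $M-1$ allowed values. Any index can then play the role of $n$.

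The only case left is that all indices are mobile and $M=2$ for each choice. Then all $k_i=1$, so $n$ is even by parity. Each vector is non-parallel to exactly two others, so $\Delta=\{\pm a,\pm a'\}$, and we take $\lambda=1$.

In all cases we have an $(n-1)$-dimensional family of curves $R$ for which either $\kappa\ne0$, or $n=4$ and $\Delta$ has four directions. By the Riemann--Hurwitz formula, $k$-fold covers with $n+1$ punctures of rational curves with $n'\ge3$ punctures depend on at most $n-(k-1)(n'-2)$ parameters. So a general member is birational, unless it doubly covers a curve with three punctures. In the latter case $\Delta$ has three directions and the deck involution exchanges $0$ and $\infty$. It then exchanges the halves, and $\kappa=0$, contrary to our choice.

Rational curves with fixed boundary points are rigid. Hence the moments of the birational members fill an open set, as required.
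\proofend

\section{Examples}\label{s-ex}

\subsection{The leading invariants}\label{s-lead}

In Theorem \ref{t3}, take $\kappa=\cA(\Delta)$ and $A_1,\dots,A_g<0$. The counted curves are positive Harnack, with outer oval $S_0$, and all have sign $1$. Harnack curves with given boundary points are parameterized by the non-negative areas of the holes of their amoebas, one for each interior lattice point of $P$ \cite{KO,Ol}.

The map $v/\pi$ sends the inner ovals to the corresponding interior lattice points of the polygon $P'$ traced from the origin by the vectors $a_i$ in counterclockwise order. So the invariant equals
$$\prod_{j=1}^g\#\{\text{interior lattice points of }P'\text{ of class }\theta_j\text{ in }\Z^2/\langle\Delta\rangle\}.$$
Multiplying all vectors of $\Delta$ by a large integer, we obtain non-zero invariants of any prescribed genus on any projective toric surface.

\subsection{Equal colours}

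Let $\Delta=\{\pm(2,0),\pm(0,2)\}$, $g=1$ and $\theta_1=\theta_0$. Take the boundary points of the curve $G=0$, where $G=z_1z_2-2z_1-2z_2+1$. The curves to be counted belong to the pencil $G^2=\lambda z_1z_2$.

In the positive quadrant, the function $G/\sqrt{z_1z_2}$ has one critical point, a saddle with value $-2$. So a member has two ovals there exactly when $0<\lambda<4$. The ovals are embedded, and the areas they enclose increase from zero to a finite limit. Hence $\kappa=0$, and $\sigma=1$ by (\ref{e-d}).

Either oval can serve as $S_1$. The count is therefore $2$ for small $A_1>0$ and $0$ for large $A_1$, and this persists for nearby $\mu$. So the colours in Theorem \ref{t3} cannot be allowed to coincide.

\subsection{Point constraints in genus three}

Suppose that $P$ has interior lattice points of all three non-zero parities. Count the curves in $\cM_3$ whose ovals $S_1,S_2,S_3$ pass through given points of the three non-positive quadrants. For $\kappa=\cA(\Delta)$ all signs equal $1$, and by Section \ref{s-lead} the count is positive on a non-empty open set of constraints.

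It vanishes, however, when the $\Log$-images of the three points are close enough to each other. Indeed, at these images the gradient of the Ronkin function takes three integer values of different parities, which are therefore not collinear. The Monge--Amp\`ere measure of the Ronkin function of a Harnack curve is at most $\pi^{-2}$ times the Lebesgue measure \cite{MR}. If the three images could merge, a limit of such measures would have an atom, which is impossible. So this count is not invariant, already for plane quartics.

\begin{thebibliography}{99}
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. {\it Illinois J. Math.} {\bf44} (2000).
\bibitem{Fay} J. Fay. {\it Theta functions on Riemann surfaces}. Lecture Notes in Math. {\bf352}, Springer, 1973.
\bibitem{IS1} I. Itenberg, E. Shustin. Real enumerative invariants relative to the anti-canonical divisor and their refinement. arXiv:2303.06203.
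\bibitem{IS2} I. Itenberg, E. Shustin. Real enumerative invariants relative to the toric boundary and their refinement. arXiv:2401.06718.
\bibitem{IS3} I. Itenberg, E. Shustin. Quantum index, Arnold--Rokhlin surfaces, and real enumerative geometry. arXiv:2607.21251.
\bibitem{KO} R. Kenyon, A. Okounkov. Planar dimers and Harnack curves. {\it Duke Math. J.} {\bf131} (2006).
\bibitem{KM} F. Knudsen, D. Mumford. The projectivity of the moduli space of stable curves I. {\it Math. Scand.} {\bf39} (1976).
\bibitem{Mi} G. Mikhalkin. Quantum indices and refined enumeration of real plane curves. {\it Acta Math.} {\bf219} (2017).
\bibitem{MR} G. Mikhalkin, H. Rullg{\aa}rd. Amoebas of maximal area. {\it Int. Math. Res. Not.} (2001), no. 9.
\bibitem{Ol} J. A. Olarte. The moduli space of Harnack curves in toric surfaces. arXiv:1706.02399.
\bibitem{Sh} E. Shustin. On higher genus Welschinger invariants of del Pezzo surfaces. {\it Int. Math. Res. Not.} (2015), no. 16.
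\bibitem{Ty} I. Tyomkin. Tropical geometry and correspondence theorems via toric stacks. {\it Math. Ann.} {\bf353} (2012).
\end{thebibliography}
\end{document}
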